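\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\CK}{\mathcal C}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Extremal and relatively balanced metrics]{A short proof that extremal metrics are limits of relatively balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

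\begin{abstract}
We give a short proof of the theorem of Seyyedali, Mabuchi and Sano--Tipler that an extremal metric on a polarized manifold is a smooth limit of relatively balanced metrics. The only asymptotic input is the diagonal expansion of the Bergman kernel, and the eigenvalue estimate is needed at only one embedding for each power of the polarization.
\end{abstract}
\maketitle

\section{Introduction}

A K\"ahler metric on a compact complex manifold $M$ is extremal, in the sense of Calabi (\cite{Ca}), if the gradient of its scalar curvature is holomorphic. When the K\"ahler class is $2\pi c_1(L)$ for an ample line bundle $L$, such a metric can be compared with the Fubini--Study metrics induced by bases of $H^0(M,L^k)$. This comparison is one of the links between canonical metrics and stability.

An embedding $M\subset\mathbb P^N$ is balanced if its center of mass
$$\int_M\frac{z_i\bar z_j}{|z|^2}\,\omega_{FS}^n$$
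is a scalar matrix. By work of Zhang (\cite{Zh}) and Luo (\cite{Luo}), balanced embeddings detect Chow stability. Donaldson (\cite{D}) showed that a metric of constant scalar curvature is a limit of balanced metrics if $\Aut(M,L)/\C^*$ is discrete. In the presence of holomorphic vector fields, one asks only that the center of mass induce a vector field on $\mathbb P^N$ tangent to $M$. The embedding and the induced metric are then called relatively balanced. This condition corresponds to relative Chow stability (\cite{Sz1}, \cite{Ma2}). We give a new proof of the following theorem.

\begin{thm}\label{main}
Let $(M,L)$ be a polarized manifold and let $\omega_\infty\in2\pi c_1(L)$ be an extremal K\"ahler metric. For every sufficiently large $k$ there is a relatively balanced metric $\widetilde\omega_k$ on $(M,L^k)$, invariant under every automorphism of $M$ that lifts to $L$ and preserves $\omega_\infty$, such that $k^{-1}\widetilde\omega_k\to\omega_\infty$ in $C^\infty$. Moreover, there are smooth forms $\alpha_j$ such that, in every $C^m$ norm,
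$$k^{-1}\widetilde\omega_k\sim\omega_\infty+k^{-1}\alpha_1+k^{-2}\alpha_2+\cdots.$$
\end{thm}

Write $\Aut_0(M,L)$ for the identity component of the group of automorphisms of $M$ that lift to $L$. If $\omega_\infty$ is invariant under a maximal compact torus $T\subset\Aut_0(M,L)$, then so is $\widetilde\omega_k$. Thus Theorem \ref{main} contains the main theorem of Seyyedali \cite[Theorem 1.1]{Se}, with the integer $r$ of that statement equal to $1$. As in \cite{Se}, it has the following consequence.

\begin{cor}\label{cor}
Suppose that $\omega_\infty$ is invariant under the maximal torus $T$, and choose $r$ so that $\Aut_0(M,L)$ acts on $L^r$. Then $(M,L^{rk})$ is Chow polystable relative to $T$ for $k\gg0$.
\end{cor}

The study of this problem was begun by Mabuchi (\cite{Ma1}), who obtained a weaker form of relative stability. Besides \cite{Se}, there are independent treatments by Mabuchi (\cite{Ma3}) and by Sano and Tipler (\cite{ST}; see \cite{Ti} for the equivalence of the definitions). Hashimoto (\cite{Ha1}) proved a related result for another quantization of the extremal equation, and Ioos (\cite{I}) treated K\"ahler--Ricci solitons by Berezin--Toeplitz methods. Like these authors, we keep Donaldson's plan of constructing approximate solutions and then correcting them. The proof is shorter for three reasons.

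First, the correction in \cite{Se}, \cite{Ma3} and \cite{ST} rests on an eigenvalue estimate that holds along a family of embeddings, so the geometry of the whole family has to be controlled in $C^m$. We use the estimate at one embedding only. The matrix $e^{tA}$ commutes with $A$ and distorts lengths by at most $e^{t\norm A}$, and this alone propagates the estimate in the direction $A$. Brouwer's theorem then gives a solution (Proposition \ref{perturb}). No notion of $R$-bounded geometry, energy functional, Chow norm or gradient flow is needed. The principle that a Hessian at one point can control a neighborhood is known in optimization as self-concordance (\cite{B}); for Kempf--Ness functions of linear representations see \cite{BFG} and \cite{HNW}.

Second, by Tuynman's identity (\cite{Tu}), the matrix of a holomorphic vector field is exactly a Toeplitz matrix. One integration by parts therefore replaces Section 4 of \cite{Se}, where such a representation is obtained approximately from Toeplitz kernel expansions and equivariant Riemann--Roch. The trace of this identity appears in \cite{Ha2}. Mabuchi (\cite{Ma3}) uses a weighted Bergman kernel for the same purpose, and our formal solution is close to his.

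Third, we work equivariantly for the full symmetry group of the Hermitian line bundle. This removes the structure theory of $\Aut_0(M,L)$ from the proof. The eigenvalue estimate, which is due to Phong and Sturm (\cite{PS}) and, with automorphisms, to Mabuchi (\cite{Ma1}), then follows from one local computation and the spectral gap of the Lichnerowicz operator of $\omega_\infty$.

The proof of Theorem \ref{main} quotes only the Bergman kernel expansion (Theorem \ref{bergman}), the first variation of the scalar curvature, linear elliptic theory, Borel's lemma and Brouwer's theorem.

The paper is organized as follows. Section 2 contains the definitions and the local computations. In Section 3 we prove the eigenvalue estimate and the existence criterion. Section 4 recalls the Bergman expansion and Tuynman's identity, and Section 5 constructs the approximate solutions. Theorem \ref{main} is proved in Section 6 and Corollary \ref{cor} in Section 7.

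\section{Balanced metrics}

\subsection{Holomorphic vector fields}
Let $M$ be connected, of complex dimension $n$. For a K\"ahler form $\omega=\ii\,g_{i\bar j}dz^i\wedge d\bar z^j$ we put
$$\Delta=g^{i\bar j}\partial_i\partial_{\bar j},\qquad S(\omega)=-\Delta\log\det g,\qquad dV_\omega=\frac{\omega^n}{(2\pi)^nn!}.$$
Let $\D_\omega u=(\nabla_{\bar i}\nabla_{\bar j}u)$. This tensor vanishes exactly when the $(1,0)$-gradient $g^{i\bar j}u_{\bar j}\partial_i$ is holomorphic. We write $\D$ for $\D_{\omega_\infty}$.

Fix a Hermitian metric $h_\infty$ on $L$ with curvature $\omega_\infty$. In a local holomorphic frame, $h_\infty=e^{-\psi}$ and $\omega_\infty=\ddbar\psi$. Let $K$ be the group of holomorphic bundle automorphisms of $L$, covering automorphisms of $M$, that preserve $h_\infty$. Any lift of an automorphism preserving $\omega_\infty$ multiplies $h_\infty$ by a constant, so it can be rescaled to lie in $K$. Hence the invariance asserted in Theorem \ref{main} is $K$-invariance. Define
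$$\CK=C^\infty(M,\mathbb R)^K,\qquad P=\{\theta\in\CK:\D\theta=0\}.$$
The space $P$ is finite dimensional. It contains the constants and, since $\omega_\infty$ is extremal, the function $\theta_0=S(\omega_\infty)$. For $\theta\in P$ let $X_\theta$ be its $(1,0)$-gradient with respect to $\omega_\infty$. For $\varphi\in\CK$ put
$$h_\varphi=e^{-\varphi}h_\infty,\qquad\omega_\varphi=\omega_\infty+\ddbar\varphi,\qquad\theta^\varphi=\theta+X_\theta\varphi.$$
We only consider $\varphi$ with $\omega_\varphi>0$. Then $X_\theta$ is the $(1,0)$-gradient of $\theta^\varphi$ with respect to $\omega_\varphi$. With $\nabla$ the Chern connection of $h_\varphi^k$, define an operator on sections of $L^k$ by
$$\widehat\theta=\theta^\varphi+k^{-1}\nabla_{X_\theta}.$$
In a local frame this reads
\begin{equation}\label{kostant}
\widehat\theta s=(\theta-X_\theta\psi)s+k^{-1}X_\theta s,
\end{equation}
and $\theta-X_\theta\psi$ is holomorphic. So $\widehat\theta$ does not depend on $\varphi$, preserves $H^0(M,L^k)$, and commutes with $K$. The next two lemmas are standard.

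\begin{lem}\label{lift}
For $\theta\in P$, the flow of $2\im X_\theta$ lifts to a one-parameter subgroup of $K$, whose action on $H^0(M,L^k)$ by pull-back has generator $-\ii\,k\widehat\theta$. In particular $X_\theta\varphi\in\CK$ for every $\varphi\in\CK$.
\end{lem}

\begin{proof}
Let $w$ be the fiber coordinate on $L$, and let
$$Y=X_\theta-(\theta-X_\theta\psi)\,w\partial_w.$$
This is the horizontal lift of $X_\theta$ minus $\theta w\partial_w$, so it is a global holomorphic vector field on $L$. Since $Y\log(|w|^2e^{-\psi})=-\theta$ is real, the flow of $2\im Y=-\ii(Y-\bar Y)$ lies in $K$. A holomorphic section $s$ of $L^k$ is a holomorphic function $s(z)w^{-k}$ on the complement of the zero section, and $Y$ acts on it as $k\widehat\theta$ by \eqref{kostant}. Finally, $X_\theta$ is $K$-invariant and $\im X_\theta$ annihilates $\CK$, which gives the last assertion.
\end{proof}

\begin{lem}\label{linear}
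We have $\CK=P\oplus\D^*\D\,\CK$. The map $(\varphi,\theta)\mapsto S(\omega_\varphi)-\theta^\varphi$ vanishes at $(0,\theta_0)$, and its derivative there is the surjection
$$\CK\times P\to\CK,\qquad(\varphi,\theta)\mapsto-\D^*\D\varphi-\theta.$$
\end{lem}

\begin{proof}
The first variation of the scalar curvature (\cite[Section 4.1]{Sz2}) is
$$\frac{d}{dt}\Big|_{t=0}S(\omega_{t\varphi})=-\D^*\D\varphi+g^{i\bar j}\,\partial_iS(\omega_\infty)\,\partial_{\bar j}\varphi.$$
For $\varphi\in\CK$ the last term is $\overline{X_{\theta_0}\varphi}=X_{\theta_0}\varphi$, by Lemma \ref{lift}. This gives the derivative and shows that $\D^*\D$ preserves $\CK$. The operator $\D^*\D$ is elliptic and self-adjoint, and commutes with $K$. So every $f\in\CK$ can be written as $\theta+\D^*\D\varphi$ with $\D^*\D\theta=0$, where $\theta$ and $\varphi$ are $K$-invariant complex functions. Taking real parts gives the decomposition.
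\end{proof}

\subsection{Fubini--Study metrics}
Assume that $L^k$ is very ample. We write a basis of $H^0(M,L^k)$ as a column $Z=(s_0,\dots,s_N)^t$. In a local frame, $Z$ is a holomorphic map to $\C^{N+1}\setminus\{0\}$. The induced metric and the center of mass are
$$\omega_Z=\ddbar\log|Z|^2,\qquad\bar\mu(Z)=\int_M\frac{ZZ^*}{|Z|^2}\,dV_{\omega_Z}.$$
For Hermitian matrices we use the inner product $\tr(AB)$ and its norm $\norm A$, which dominates the operator norm. Let $E_Z=\operatorname{span}(Z,\partial_1Z,\dots,\partial_nZ)$. For $A$ Hermitian, define
$$H_A=\frac{Z^*AZ}{|Z|^2},\qquad\nu_A=\frac{\dist(AZ,E_Z)}{|Z|},\qquad q_Z(A)=\int_M\nu_A^2\,dV_{\omega_Z}.$$
The function $\nu_A$ is the length of the normal component, along $M$, of the vector field on $\mathbb P^N$ induced by $A$.

\begin{lem}[cf. \cite{PS}, \cite{F}]\label{local}
With norms taken with respect to $\omega_Z$,
\begin{align}
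\frac{|AZ|^2}{|Z|^2}&=H_A^2+|\bar\partial H_A|^2+\nu_A^2,\label{pyth}\\
|\D_{\omega_Z}H_A|^2&\le\big(n(n+1)-S(\omega_Z)\big)\,\nu_A^2.\label{gauss}
\end{align}
\end{lem}

\begin{proof}
Both statements are unchanged when $(Z,A)$ is replaced by $(UZ,UAU^*)$ with $U$ unitary. So we may choose a frame, and coordinates $z$ centered at a given point, in which $Z=(1,z,f(z))^t$ with $f=O(|z|^2)$. Then
$$\log|Z|^2=|z|^2-\tfrac12|z|^4+|f|^2+O(|z|^6).$$
At the origin the metric is the identity, its Christoffel symbols vanish, and
$$S(\omega_Z)=-\sum_{i,j}\partial_i\partial_{\bar i}\partial_j\partial_{\bar j}\log|Z|^2=n(n+1)-\sum_{i,j}|\partial_i\partial_jf|^2.$$
Write $AZ=(a,b,c)^t$ in the same blocks. The entries are holomorphic, and
$$H_A=\frac{a+\bar z\cdot b+\bar f\cdot c}{1+|z|^2+|f|^2}.$$
Hence at the origin
$$H_A=a,\qquad\partial_{\bar i}H_A=b_i,\qquad\partial_{\bar i}\partial_{\bar j}H_A=\overline{\partial_i\partial_jf}\cdot c,\qquad\nu_A=|c|.$$
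This gives \eqref{pyth}, and \eqref{gauss} follows by Cauchy--Schwarz.
\end{proof}

\subsection{Relatively balanced metrics}

\begin{defn}
The basis $Z$ and the metric $\omega_Z$ are \emph{relatively balanced} if the vector field induced by $\bar\mu(Z)$ is tangent to $M$, that is, if $\bar\mu(Z)Z\in E_Z$ at every point.
\end{defn}

Call $Z$ \emph{invariant} if for every $\gamma\in K$ we have $\gamma^*Z=U_\gamma Z$ with $U_\gamma$ unitary. In that case let $\s$ be the space of Hermitian matrices that commute with all $U_\gamma$. Then $\omega_Z$ is $K$-invariant, $H_A\in\CK$ for $A\in\s$, and a change of variables gives $\bar\mu(Z)\in\s$. Also $k^{-1}\omega_Z=\omega_{\varphi_Z}$, where
$$\varphi_Z=k^{-1}\log|Z|^2_{h_\infty^k}\in\CK.$$

For $\theta\in P$ define the matrix $B_\theta$ by $\widehat\theta Z=B_\theta Z$. It commutes with all $U_\gamma$, since $\widehat\theta$ commutes with $K$. By Lemma \ref{lift}, $-\ii\,kB_\theta$ generates a one-parameter group of matrices $U_\gamma$. So $B_\theta$ belongs to $\s$ and commutes with every element of $\s$. By \eqref{kostant},
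\begin{equation}\label{tangent}
B_\theta Z\in E_Z,\qquad H_{B_\theta}=\theta+X_\theta\varphi_Z.
\end{equation}
Let $V=\{B_\theta:\theta\in P\}$, which contains $I=B_1$, and let $V^\perp$ be its orthogonal complement in $\s$.

\begin{lem}\label{reduce}
Let $Z$ be invariant and $A\in\s$. If $\bar\mu(e^AZ)$ is orthogonal to $V^\perp$, then $\bar\mu(e^AZ)\in V$, and $e^AZ$ is invariant and relatively balanced.
\end{lem}

\begin{proof}
Since $e^A$ commutes with all $U_\gamma$ and $B_\theta$, the basis $e^AZ$ is invariant and has the same matrices $U_\gamma$ and $B_\theta$ as $Z$. Thus $\bar\mu(e^AZ)$ lies in $\s$, and therefore in $V$. Now apply \eqref{tangent} to $e^AZ$.
\end{proof}

\section{Eigenvalue estimate}

In this section we bound $q_Z$ from below on $V^\perp$. We then show that such a bound at a single basis is enough to correct an approximate solution. Norms without further indication, on functions and tensors, refer to $\omega_\infty$.

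\begin{thm}\label{gap}
There are $\epsilon,c>0$, independent of $k$, with the following property. If $Z$ is an invariant basis of $H^0(M,L^k)$ with $\norm{\varphi_Z}_{C^4}\le\epsilon$ and $\bar\mu(Z)\ge\frac12I$, then
$$q_Z(A)\ge ck^{-2}\norm A^2\qquad\text{for all }A\in V^\perp.$$
\end{thm}

\begin{proof}
Let $\Pi$ be the $L^2$-orthogonal projection of $\CK$ onto $P$. By \eqref{tangent}, the map $\theta\mapsto\Pi H_{B_\theta}$ on $P$ is within $C\epsilon$ of the identity, so it is invertible for small $\epsilon$. Hence there is $B\in V$ such that $u=H_{A-B}$ is orthogonal to $P$. By Lemma \ref{linear}, $u$ lies in the image of $\D^*\D$, so it is orthogonal to $\ker\D$. Ellipticity gives
$$\norm u_{L^2}+\norm{\bar\partial u}_{L^2}\le C\norm{\D u}_{L^2}.$$
Put $\eta=k^{-1}\omega_Z=\omega_{\varphi_Z}$. The operators $\D_\eta$ and $\D$ differ only by Christoffel symbols, so $|\D_\eta u-\D u|\le C\epsilon|\bar\partial u|$. For small $\epsilon$ this error is absorbed by the left side, and the same estimate holds with $\eta$ in place of $\omega_\infty$. We rescale to $\omega_Z=k\eta$ and apply \eqref{gauss}. Since $S(\omega_Z)=k^{-1}S(\eta)$ is bounded, and $\nu_{A-B}=\nu_A$ by \eqref{tangent}, we get
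$$\int_M\big(u^2+|\bar\partial u|_{\omega_Z}^2\big)dV_{\omega_Z}\le Ck^2\int_M|\D_{\omega_Z}u|_{\omega_Z}^2\,dV_{\omega_Z}\le C'k^2q_Z(A).$$
Finally $A\perp B$, so integrating \eqref{pyth} for $A-B$ yields
\[
\tfrac12\norm A^2\le\tfrac12\norm{A-B}^2\le\tr\big((A-B)^2\bar\mu(Z)\big)\le(C'k^2+1)\,q_Z(A).\qedhere
\]
\end{proof}

The next statement holds for every embedding. It makes no assumption on curvature or symmetry, and its constant depends only on $n$.

\begin{prop}\label{perturb}
Let $Z$ be a basis, $W$ a real vector space of Hermitian matrices, and $\pi$ the orthogonal projection onto $W$. Suppose that $q_Z(A)\ge\lambda\norm A^2$ on $W$ for some $\lambda>0$, and that
$$\delta:=\frac{\norm{\pi\bar\mu(Z)}}{\lambda}\le\frac1{8(n+1)}.$$
Then there is $A\in W$ with $\norm A\le\delta$ and $\pi\bar\mu(e^AZ)=0$.
\end{prop}

\begin{proof}
We may assume $\delta>0$. Take $A\in W$ with $\norm A=1$. For $t\ge0$ put $Z_t=e^{tA}Z$, let $u_t$ be the function $H_A$ of the basis $Z_t$, and set
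$$F(t)=\tr\big(A\bar\mu(Z_t)\big)=\int_Mu_t\,dV_{\omega_{Z_t}}.$$
We have $\partial_t\log|Z_t|^2=2u_t$, so the volume form has logarithmic derivative $2\Delta u_t$. Also $\partial_tu_t=2|AZ_t|^2/|Z_t|^2-2u_t^2$. Integration by parts and \eqref{pyth} give the familiar formula (cf. \cite{Zh}, \cite{PS})
$$F'(t)=2q_{Z_t}(A).$$

The singular values of $g=e^{tA}$ lie in $[e^{-t},e^t]$. So for any $x\in\C^{N+1}$ and any subspace $E$,
\begin{equation}\label{distort}
\frac{\dist(gx,gE)}{|gZ|}\ge e^{-2t}\,\frac{\dist(x,E)}{|Z|}.
\end{equation}
The $\omega_Z$-length of a $(1,0)$-vector $v$ is $\dist(\partial_vZ,\C Z)/|Z|$, so \eqref{distort} gives $\omega_{Z_t}\ge e^{-4t}\omega_Z$. Since $AZ_t=gAZ$ and $E_{Z_t}=gE_Z$, it also shows that $\nu_A^2$ for $Z_t$ is at least $e^{-4t}$ times $\nu_A^2$ for $Z$. Therefore
$$q_{Z_t}(A)\ge e^{-4(n+1)t}q_Z(A).$$
For $t\le\delta$ this gives $F'(t)\ge2e^{-1/2}\lambda>\lambda$. As $F(0)\ge-\lambda\delta$, we obtain $F(\delta)>0$.

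Thus the continuous vector field $A\mapsto\pi\bar\mu(e^AZ)$ on $W$ points strictly outward along the sphere of radius $\delta$. By Brouwer's theorem it has a zero in the ball.
\end{proof}

\section{Asymptotic expansions}

The purpose of this section is to write both $\bar\mu(Z)$ and $B_\theta$ as Toeplitz matrices with known symbols. Let $\varphi\in\CK$ and $\omega=\omega_\varphi$. Let $Z$ be a basis that is orthonormal for $\int_M\inner{\cdot,\cdot}_{h_\varphi^k}dV_{k\omega}$. It is invariant, because $K$ preserves this inner product. For a real function $f$ put
$$Q_k(f)_{ij}=\int_Mf\inner{s_i,s_j}_{h_\varphi^k}\,dV_{k\omega}.$$
Then $Q_k(1)=I$, and $(\inf f)I\le Q_k(f)\le(\sup f)I$. The Bergman function is $\rho_k(\omega)=|Z|^2_{h_\varphi^k}$. Since $\omega_Z=k\omega+\ddbar\log\rho_k$, we have
\begin{equation}\label{mu}
\bar\mu(Z)=Q_k(\widetilde\rho_k),\qquad\widetilde\rho_k(\omega)=\frac{(\omega+k^{-1}\ddbar\log\rho_k)^n}{\rho_k\,\omega^n}.
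\end{equation}

We use the expansion of Tian, Catlin, Zelditch and Lu (\cite{T}, \cite{C}, \cite{Z}, \cite{Lu}). For the uniformity see \cite[Proposition 6]{D} or \cite[Theorem 1.1]{DLM}.

\begin{thm}\label{bergman}
There are functions $b_j(\omega)$, given by universal polynomials in the curvature of $\omega$ and its covariant derivatives, with $b_1=\frac12S(\omega)$, such that for all $l$ and $m$
$$\Big\|\rho_k(\omega)-1-\sum_{j=1}^lb_j(\omega)k^{-j}\Big\|_{C^m}\le C_{l,m}\,k^{-l-1}.$$
The constants are uniform when $\omega$ ranges over a $C^\infty$-compact set of K\"ahler metrics in $2\pi c_1(L)$.
\end{thm}

Consequently $\widetilde\rho_k$ has an expansion of the same kind, beginning with $1-\frac1{2k}S(\omega)$. For $B_\theta$ there is an exact formula.

\begin{lem}[Tuynman \cite{Tu}]\label{tuynman}
For $\theta\in P$ we have $B_\theta=Q_k\big(\theta^\varphi-k^{-1}\Delta_\omega\theta^\varphi\big)$.
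\end{lem}

\begin{proof}
Since $s_j$ is holomorphic and $X_\theta$ has type $(1,0)$, we have $\inner{\nabla_{X_\theta}s_i,s_j}=X_\theta\inner{s_i,s_j}$. Hence
$$(B_\theta)_{ij}=\int_M\inner{\widehat\theta s_i,s_j}\,dV_{k\omega}=\int_M\big(\theta^\varphi+k^{-1}X_\theta\big)\inner{s_i,s_j}\,dV_{k\omega}.$$
The divergence of $X_\theta$ with respect to $\omega$ is $\Delta_\omega\theta^\varphi$. Integrate by parts.
\end{proof}

\section{Approximate solutions}

We now solve the equation $\bar\mu(Z)\in V$ to infinite order in $k^{-1}$. The notation $O(k^{-\infty})$ means $O(k^{-l})$ for every $l$.

\begin{prop}\label{approx}
There is a smooth path $(\varphi(t),\theta(t))\in\CK\times P$, $0\le t\le t_0$, starting at $(0,\theta_0)$, such that the orthonormal bases $Z_k$ of $H^0(M,L^k)$ associated with $\varphi(1/k)$ satisfy
$$\norm{\bar\mu(Z_k)-I+\tfrac1{2k}B_{\theta(1/k)}}=O(k^{-\infty}).$$
\end{prop}

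\begin{proof}
For any $(\varphi,\theta)$, equation \eqref{mu} and Lemma \ref{tuynman} give
\begin{equation}\label{error}
\bar\mu(Z)-I+\tfrac1{2k}B_\theta=-\tfrac1{2k}Q_k\big(R_k(\varphi,\theta)\big),
\end{equation}
where
$$R_k(\varphi,\theta)=2k\big(1-\widetilde\rho_k(\omega_\varphi)\big)-\theta^\varphi+k^{-1}\Delta_{\omega_\varphi}\theta^\varphi.$$
By Theorem \ref{bergman}, uniformly for $(\varphi,\theta)$ in compact sets,
$$R_k\sim\sum_{j\ge0}k^{-j}\Phi_j(\varphi,\theta),\qquad\Phi_0=S(\omega_\varphi)-\theta^\varphi.$$
Each $\Phi_j$ takes values in $\CK$, and depends smoothly on $\theta$ and on finitely many derivatives of $\varphi$.

Substitute formal series $\varphi=\sum_{j\ge1}t^j\varphi_j$ and $\theta=\sum_{j\ge0}t^j\theta_j$ into $\sum_jt^j\Phi_j(\varphi,\theta)$. By Lemma \ref{linear}, the constant term vanishes, and for $j\ge1$ the coefficient of $t^j$ is
$$-\D^*\D\varphi_j-\theta_j+G_j,$$
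where $G_j\in\CK$ depends only on the $\varphi_i$ and $\theta_i$ with $i<j$. By the same lemma, we can choose $(\varphi_j,\theta_j)\in\CK\times P$ successively so that all coefficients vanish.

Borel's lemma gives a smooth path with this Taylor series at $t=0$. It is obtained by multiplying the terms of the series by cutoff functions of $t$, so it lies in $\CK\times P$. For small $t_0$, the forms $\omega_{\varphi(t)}$ with $0\le t\le t_0$ make up a compact set of K\"ahler metrics. By Taylor's theorem,
$$\sum_{j\le l}t^j\Phi_j(\varphi(t),\theta(t))=O(t^{l+1})\qquad\text{for every }l.$$
Hence $\sup|R_k(\varphi(1/k),\theta(1/k))|=O(k^{-\infty})$. The proposition follows from \eqref{error}, because $\norm{Q_k(f)}\le\sqrt{N+1}\,\sup|f|$ and $N=O(k^n)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $Z_k=(s_0,\dots,s_N)^t$ be as in Proposition \ref{approx}. Write $h=h_{\varphi(1/k)}$ and $\rho_k=|Z_k|^2_{h^k}$. By Theorem \ref{bergman} and \eqref{mu},
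$$\varphi_{Z_k}=\varphi(1/k)+k^{-1}\log\rho_k\to0\quad\text{in }C^\infty,$$
and $\bar\mu(Z_k)\ge\frac12I$ for large $k$. So Theorem \ref{gap} applies to $Z_k$. By Proposition \ref{approx}, the projection of $\bar\mu(Z_k)$ to $V^\perp$ is $O(k^{-\infty})$. We may therefore apply Proposition \ref{perturb}, for large $k$, with $W=V^\perp$ and $\lambda=ck^{-2}$. It gives $A_k\in V^\perp$ such that
$$\norm{A_k}=O(k^{-\infty}),\qquad\bar\mu(e^{A_k}Z_k)\perp V^\perp.$$
By Lemma \ref{reduce}, the metric $\widetilde\omega_k=\omega_{e^{A_k}Z_k}$ is $K$-invariant and relatively balanced.

It remains to prove convergence, for which the crude bound
\begin{equation}\label{cauchy}
\norm{\inner{s_i,s_j}_{h^k}}_{C^m}\le C_mk^m
\end{equation}
suffices. To prove it, use a fixed finite atlas in which $h=e^{-\chi}$, with all derivatives of $\chi$ bounded independently of $k$. On the ball of radius $1/k$ about a point $x$, the function $k(\chi-\chi(x))$ is bounded. Since $|s_i|_{h^k}^2\le\rho_k\le2$, the holomorphic function $e^{-k\chi(x)/2}s_i$ is bounded on that ball. By Cauchy's estimates, its derivatives of order $m$ at $x$ are $O(k^m)$. The same is true of $e^{-k(\chi-\chi(x))}$, and the product rule gives \eqref{cauchy}.

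Since $N=O(k^n)$, it follows that in every $C^m$ norm
$$|e^{A_k}Z_k|^2_{h^k}-\rho_k=\sum_{i,j}(e^{2A_k}-I)_{ij}\inner{s_j,s_i}_{h^k}=O(k^{-\infty}).$$
As $\rho_k\to1$ in $C^\infty$, we conclude that
$$k^{-1}\widetilde\omega_k=\omega_{\varphi(1/k)}+k^{-1}\ddbar\log\rho_k+O(k^{-\infty}).$$
By Theorem \ref{bergman} and the smoothness of $\varphi(t)$, the right side has a complete expansion in powers of $k^{-1}$, with leading term $\omega_\infty$. \qed

\section{Application to relative Chow stability}

Suppose that $\Aut_0(M,L)$ acts on $L^k$, and view $\operatorname{Lie}T$ as a subalgebra of $\mathfrak{sl}(H^0(M,L^k))$ by taking trace-free parts. Consider the connected subgroup of $SL(H^0(M,L^k))$ whose Lie algebra consists of the elements that commute with $\operatorname{Lie}T$ and are orthogonal to it for the trace form. The pair $(M,L^k)$ is Chow polystable relative to $T$ if the orbit of its Chow form under this subgroup is closed. We use the following relative version of Zhang's theorem (\cite{Sz1}, \cite{Ma2}; see \cite[Section 3.2]{Ha2} for this formulation): $(M,L^k)$ is Chow polystable relative to $T$ if it has a basis $Z$ of $T$-weight vectors for which the trace-free part of $\bar\mu(Z)$ lies in $\ii\operatorname{Lie}T$.

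\begin{proof}[Proof of Corollary \ref{cor}]
For large multiples of $r$, Section 6 gives an invariant basis $Z$ with $\bar\mu(Z)=B_\theta$ for some $\theta\in P$. After a unitary change of basis, $Z$ consists of $T$-weight vectors. The flow of $\im X_\theta$ lies in $\Aut_0(M,L)$, commutes with $T$, and preserves $\omega_\infty$. Together with $T$, it generates a group whose closure is a compact torus. By maximality the flow lies in $T$. Lemma \ref{lift} now shows that the trace-free part of $B_\theta$ lies in $\ii\operatorname{Lie}T$.
\end{proof}

For the applications of Theorem \ref{main} to the uniqueness of extremal metrics and to their splitting on products, see \cite[Section 7]{Se} and \cite{ST}.

\end{document}
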